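\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Halphen pencils on quartic threefolds]{Halphen pencils on quartic threefolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cheltsov and Karzhemanov that
describes all pencils of surfaces of Kodaira dimension zero on an arbitrary
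smooth quartic threefold.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Throughout this note, $X\subset\PP^4$ is a smooth complex hypersurface of
degree four, and $x,y,z,t,w$ are homogeneous coordinates. By the work of
Iskovskikh and Manin \cite{IM}, the threefold $X$ is not birational to a
fibration into surfaces of negative Kodaira dimension. The next case is that of
Kodaira dimension zero.

\begin{definition}
A pencil on a threefold is called \emph{Halphen} if its general member is a
prime divisor whose smooth projective models have Kodaira dimension zero.
\end{definition}

Cheltsov and Park \cite{CP} showed that if $X$ is general, then its Halphen
pencils consist of hyperplane sections. Generality is needed because of an
example of Iskovskikh \cite{Isk}.

\begin{example}
Let $q_2,p_2,q_4$ be forms in $x,y,z,t$ of degrees $2,2,4$ such that $X$ has
the equation
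\begin{equation}
\label{eq:special}
w^3x+w^2q_2+wxp_2+q_4=0,\qquad q_2(0,y,z,t)\ne0.
\end{equation}
Then the quadrics
\begin{equation}
\label{eq:pencil}
\lambda x^2+\mu\big(wx+q_2\big)=0,\qquad(\lambda:\mu)\in\PP^1,
\end{equation}
cut out a Halphen pencil on $X$.
\end{example}

Cheltsov and Karzhemanov proved that there are no other examples. We give a new
proof of their result.

\begin{theorem}[{\cite[Theorem~1.5]{CK}}]
\label{theorem:main}
Every Halphen pencil $\M$ on $X$ satisfies one of the following:
\begin{itemize}
\item $\M$ is a pencil of hyperplane sections;
\item in suitable coordinates, $X$ is given by \eqref{eq:special} and $\M$ is
cut out by \eqref{eq:pencil}.
\end{itemize}
\end{theorem}

Write $\M\subset|-nK_X|$. We start as in \cite{CP,CK}: by the Noether--Fano
method, the pencil $\M$ has multiplicity at least $n$ along a curve, or at least
$2n$ at a point. At this stage \cite{CK} treats curves according to their degree
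and singularities. Points are treated according to the rank of the tangent cone
of the tangent hyperplane section, with many subcases in ranks one and two. We
replace each of these case analyses with one argument.

For a curve, we observe that the equation of a member of $\M$ is bounded on a
large family of affine curves, hence constant on them. If $n\geqslant2$, this
leaves only lines. The argument is an affine version of the cone construction
that bounds multiplicities on hypersurfaces \cite[Proposition~5]{Pu02}, which
goes back to Fano and Segre (see \cite{Ko}). We use it to analyze the case of
equality.

For a point $P$, we apply the Hodge index theorem on one member of $\M$ and find
that the scheme of lines on $X$ through $P$ has length at least $8$. This scheme
is the intersection of a conic, a cubic and a quartic in a plane. Its length
forces the cubic to contain the conic, which gives \eqref{eq:special}. The
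auxiliary surfaces in this step are the hypertangent divisors of Pukhlikov
\cite{Pu98}. They also appear in \cite[Sections~5 and~7]{CK}.

The results of Section~\ref{section:centers} are known. Lemma~\ref{lemma:half}
and the outline of Lemma~\ref{lemma:not-line} come from \cite[Section~3]{CK}. We
prove all of them, so that apart from classical facts we rely only on inversion
of adjunction. In particular, we do not need the theorem that
$(X,\frac1n\M)$ is canonical, which \cite{CK} takes from \cite{Isk}.

\section{Centers}
\label{section:centers}

Let $F$ be the quartic form defining $X$, and let $H=-K_X$ be the hyperplane
class. Since $\mathrm{Pic}(X)=\mathbb{Z}H$, every hyperplane section of $X$ is a
prime divisor. Its singular locus is finite: if the hyperplane is $x=0$, then
$\partial F/\partial x$ has no zeros on this locus, because the other four
partial derivatives vanish there.

Fix a Halphen pencil $\M\subset|nH|$. Theorem~\ref{theorem:main} holds when
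$n=1$, so \emph{for the rest of the paper we assume that $n\geqslant2$}.

For a prime divisor $W$ on a smooth birational model $Y\to V$ of a smooth variety
$V$, we write $k_V(W)$ for the coefficient of $W$ in $K_{Y/V}$. Orders and
multiplicities of a pencil are those of its general member.

Let $V$ be a smooth projective threefold, and let $\B\subset|-nK_V|$ be a Halphen
pencil. We call $W$ \emph{critical} for $\B$ if it is exceptional over $V$ and
$$
\ord_W(\B)\geqslant n\,k_V(W).
$$
The image of $W$ in $V$ is its \emph{center}. The first lemma is the
Noether--Fano inequality in the form used in \cite{CP}.

\begin{lemma}
\label{lemma:NF}
If $|-K_V|$ is free and maps $V$ onto a variety of dimension at least two, then
$\B$ has a critical divisor.
\end{lemma}

\begin{proof}
Let $\sigma\colon Y\to V$ resolve the base locus of $\B$, let $W_i$ be its
exceptional divisors, and let $S\subset Y$ be the proper transform of a general
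member of $\B$. Suppose that no $W_i$ is critical. For a rational number $c$
slightly larger than $1/n$, we have
$$
K_Y+cS\sim_{\mathbb{Q}}(cn-1)\,\sigma^*(-K_V)
+\sum_i\big(k_V(W_i)-c\ord_{W_i}(\B)\big)W_i,
$$
and all coefficients on the right are positive. The surface $S$ is a general
fiber of a morphism $Y\to\PP^1$. Thus it is smooth, the left side restricts to
$K_S$, and $|\sigma^*(-K_V)|$ does not map $S$ to a point. Restricting to $S$
gives $\kappa(S)\geqslant1$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:center-curve}
If a curve $\Gamma\subset V$ is the center of a critical divisor $W$ for $\B$,
then $\mult_\Gamma(\B)\geqslant n$.
\end{lemma}

\begin{proof}
Over the generic point of $\Gamma$, we reach $W$ by blowing up its successive
centers, all of codimension two. Let $m_1\geqslant m_2\geqslant\cdots$ be the
multiplicities of the proper transforms of $\B$ along these centers. Let $p_i>0$
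be the order along $W$ of the pullback of the $i$-th exceptional divisor. Then
$k_V(W)=\sum p_i$ and $\ord_W(\B)=\sum p_im_i$, so $m_1\geqslant n$.
\end{proof}

For points we need the $4n^2$-inequality and its case of equality (see
\cite{Pu98,Co,dFEM}). Following Corti \cite{Co}, we reduce to a surface.

\begin{lemma}
\label{lemma:surface}
Let $D_1,D_2$ be general members of a pencil $\D$ without fixed components on a
smooth surface $S$. Let $W$ be a prime divisor over $S$ whose center is a point
$O$. Put $a=k_S(W)+1$, $p=\ord_W(\mathfrak{m}_O)$ and $d=\ord_W(\D)$. Then
$a\geqslant2p$, with equality only if $W$ is the exceptional curve $E$ of the
blow up of $O$, and
$$
(D_1\cdot D_2)_O\geqslant\frac{d^2}{p(a-p)}.
$$
\end{lemma}

\begin{proof}
We use induction on the number of blow ups needed to extract $W$. Put
$m=\mult_O(\D)$. If $W=E$, then $(a,p,d)=(2,1,m)$ and the claim is clear.

Otherwise the center of $W$ on the blow up is a point $O'\in E$. Let $a',p',d'$
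be the corresponding numbers for $O'$ and the proper transform of $\D$. Then
$$
p=\ord_W(E)\geqslant p',\qquad a'=a-p,\qquad d'=d-pm.
$$
Take local coordinates $u,v$ at $O'$ with $E=\{u=0\}$. The form $du\wedge dv$
vanishes along $W$ to order at least $\ord_W(u)+\ord_W(v)-1$, so
$a'\geqslant p+p'$. Hence $a>2p$. Since $p'\leqslant p\leqslant a'-p'$, we also
have $p'(a'-p')\leqslant p(a'-p)=p(a-2p)$. By induction and the Cauchy--Schwarz
inequality,
\[
(D_1\cdot D_2)_O\geqslant m^2+\frac{(d')^2}{p'(a'-p')}
\geqslant\frac{(pm)^2}{p^2}+\frac{(d-pm)^2}{p(a-2p)}
\geqslant\frac{d^2}{p(a-p)}.\qedhere
\]
\end{proof}

We use inversion of adjunction \cite[Theorem~5.50]{KM} in the following form. Let
$S\subset X$ be a smooth surface, and let $\Delta$ be an effective
$\mathbb{Q}$-divisor whose support does not contain $S$. If $(S,\Delta|_S)$ is
Kawamata log terminal at $P\in S$, then $k_X(W)-\ord_W(S+\Delta)>-1$ for every
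prime divisor $W$ over $X$ with center $P$.

\begin{lemma}
\label{lemma:center-point}
If a point $P\in X$ is the center of a critical divisor $W$ for $\M$, then
$\mult_P(\M)\geqslant2n$.
\end{lemma}

\begin{proof}
Take a general hyperplane section $S$ through $P$. It is smooth, the pencil
$\D=\M|_S$ has no fixed components, and $\mult_P(\D)=\mult_P(\M)$. For a general
$M\in\M$ we have $k_X(W)-\ord_W(S+\frac1nM)\leqslant-1$. So
$(S,\frac1nM|_S)$ is not Kawamata log terminal at $P$. By the Bertini theorem, a
log resolution of $\D$ is a log resolution of this pair. Since $1/n<1$, it
contains an exceptional curve over $P$ with $d\geqslant na$, in the notation of
Lemma~\ref{lemma:surface}. Then
$$
4n^2=D_1\cdot D_2\geqslant\frac{n^2a^2}{p(a-p)},
$$
that is, $(a-2p)^2\leqslant0$. Thus this curve is the exceptional curve of the
blow up of $P$, and $\mult_P(\D)=d\geqslant2n$.
\end{proof}

\section{Curves}
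\label{section:curves}

This section reduces Theorem~\ref{theorem:main} to the study of a point.

\begin{proposition}
\label{proposition:curves}
Some critical divisor for $\M$ has a point as its center.
\end{proposition}

Assume the contrary. By Lemmas~\ref{lemma:NF} and~\ref{lemma:center-curve},
there is an irreducible curve $Z\subset X$ with $\mult_Z(\M)\geqslant n$. By
semicontinuity, every member of $\M$ has multiplicity at least $n$ at every point
of $Z$.

Let $\hat Z\subset\hat X\subset\CC^5$ be the affine cones over $Z$ and $X$, and
let $\Lambda$ be the linear span of $\hat Z$. For $0\ne b\in\Lambda$, the cubic
form $a\mapsto dF_a(b)$ is nonzero because $X$ is not a cone, so it does not
vanish identically on $\hat X$. Hence $\Lambda\cap T_a\hat X$ is a hyperplane in
$\Lambda$ for a general $a\in\hat X$.

\begin{lemma}
\label{lemma:bounded}
Let $G$ be a form of degree $n$ that cuts out a member of $\M$, and let
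$a\in\hat X$ be general. Then $dG_a$ vanishes on $\Lambda\cap T_a\hat X$.
\end{lemma}

\begin{proof}
There is a constant $C$ such that
\begin{equation}
\label{eq:Taylor}
|G(u)|\leqslant C\,\|u-b\|^n\qquad
\text{for all $u\in\hat X$ and $b\in\hat Z$.}
\end{equation}
Indeed, both sides are homogeneous of degree $n$, so it suffices to check this
locally on the compact set $\|u\|^2+\|b\|^2=1$. Near a pair with $u\ne b$ it is
obvious. Near a pair with $u=b$ it follows from Taylor's formula in a chart of
the manifold $\hat X\setminus\{0\}$, since $G|_{\hat X}$ vanishes to order at
least $n$ at every point of $\hat Z\setminus\{0\}$.

By \eqref{eq:Taylor}, for every $v\in\CC^5$ the polynomial $G$ is bounded on the
affine algebraic set
$$
\Gamma_v=\hat X\cap\big(v+\hat Z\big).
$$
So $G$ is constant on each irreducible component of $\Gamma_v$.

Consider the linear forms $f=dF_a$ and $g=dG_a$. Let $b$ be a smooth point of
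$\hat Z$ with $f(b)\ne0$; such points are dense in $\hat Z$. The plane
$T_b\hat Z$ contains $b$, so $(a-b)+\hat Z$ meets $\hat X$ transversally at $a$.
Thus $\Gamma_{a-b}$ is a smooth curve near $a$, with tangent line
$T_b\hat Z\cap\ker f$. As $G$ is constant on this curve, $g$ vanishes on its
tangent line. So $g$ is a multiple of $f$ on $T_b\hat Z$, and evaluating at $b$
gives
$$
f(b)\,g-g(b)\,f=0\quad\text{on }T_b\hat Z.
$$
This says that the function $g/f$ on $\hat Z$ has zero differential at $b$. Hence
$g/f$ is a constant $c$ on $\hat Z$. The linear form $g-cf$ then vanishes on
$\Lambda$, and the lemma follows because $T_a\hat X=\ker f$.
\end{proof}

\begin{lemma}
\label{lemma:line}
The curve $Z$ is a line.
\end{lemma}

\begin{proof}
Let $G_1,G_2$ be forms that generate $\M$, put $\varphi=G_1/G_2$, and let
$a\in\hat X$ be general. On the four-dimensional space $T_a\hat X$, the
differential $d\varphi$ is nonzero and kills the vector $a$, while $dG_2$ does not
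kill $a$. So $dG_1$ and $dG_2$ are linearly independent on $T_a\hat X$. Both
vanish on $\Lambda\cap T_a\hat X$ by Lemma~\ref{lemma:bounded}. Therefore
$\dim\Lambda\leqslant3$.

Suppose that $\dim\Lambda=3$. Then $d\varphi$ vanishes on
$$
\big(\Lambda\cap T_a\hat X\big)+\CC a=\big(\Lambda+\CC a\big)\cap T_a\hat X,
$$
which is the tangent space to the cone over the hyperplane section through $Z$
and $a$. Hence $\varphi$ is constant on a general hyperplane section through $Z$.
A general member of $\M$ thus contains a hyperplane section. This is impossible,
since it is a prime divisor and $n\geqslant2$.
\end{proof}

\begin{lemma}
\label{lemma:not-line}
The curve $Z$ is not a line.
\end{lemma}

\begin{proof}
Suppose that it is. Let $\pi\colon V\to X$ be its blow up, with exceptional
divisor $E$, and let $\B$ be the proper transform of $\M$. The system
$|-K_V|=|\pi^*H-E|$ defines a morphism $\eta\colon V\to\PP^2$ whose fibers are the
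plane cubics residual to $Z$. The degree of $\B$ on a general fiber is
$3(n-\mult_Z(\M))$, and it cannot be negative. So $\mult_Z(\M)=n$ and
$\B\subset|-nK_V|$. As $\eta$ has connected fibers, $\B=\eta^*\mathcal{C}$ for a
pencil $\mathcal{C}$ of plane curves of degree $n$. The general member of
$\mathcal{C}$ is irreducible and reduced.

Lemma~\ref{lemma:NF} gives a critical divisor $W$ for $\B$. It is critical for
$\M$ too, because
$$
k_X(W)=k_V(W)+\ord_W(E),\qquad\ord_W(\M)=\ord_W(\B)+n\ord_W(E).
$$
By assumption, its center on $X$ is not a point. So its center on $V$ is a curve
$\Gamma$ that $\pi$ does not contract. We have $\mult_\Gamma(\B)\geqslant n$ by
Lemma~\ref{lemma:center-curve}. In particular, $\eta(\Gamma)$ is a base point $O$
of $\mathcal{C}$.

Hyperplane sections of $X$ have finitely many singular points. Hence the pullback
by $\eta$ of \emph{any} line through $O$ is the proper transform of a hyperplane
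section, and it is smooth at a general point of $\Gamma$. So, in affine
coordinates centered at $O$, every nonzero linear form pulls back to a function
of multiplicity one along $\Gamma$. A nonzero binary form of degree $j$ is a
product of linear forms, so its pullback has multiplicity exactly $j$. It follows
that
$$
\mult_O(\mathcal{C})=\mult_\Gamma(\B)\geqslant n.
$$
But an irreducible reduced plane curve of degree $n\geqslant2$ has no such point.
\end{proof}

Lemmas~\ref{lemma:line} and~\ref{lemma:not-line} contradict each other, which
proves Proposition~\ref{proposition:curves}.

\section{Points}
\label{section:points}

By Proposition~\ref{proposition:curves} and Lemma~\ref{lemma:center-point}, there
is a point $P\in X$ with $\mult_P(\M)\geqslant2n$. Choose coordinates such that
$P=(0:0:0:0:1)$ and
$$
F=w^3x+w^2q_2+wq_3+q_4,
$$
where $q_i$ is a form of degree $i$ in $x,y,z,t$. Put $\bar q_i=q_i(0,y,z,t)$.

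\begin{proposition}
\label{proposition:points}
The form $\bar q_2$ is nonzero and divides $\bar q_3$.
\end{proposition}

Let $M$ be a general member of $\M$, and let $T$ be the section of $X$ by $x=0$.
These are distinct prime divisors, and $T$ is singular at $P$. Let
$\pi\colon V\to X$ be the blow up of $P$, with exceptional divisor $E$, and let
$\bar M$ and $\bar T$ be the proper transforms of $M$ and $T$. Put $A=\pi^*H-E$.

The system $|A|$ is free and defines the projection $\psi\colon V\to\PP^3$ from
$P$. The curves contracted by $\psi$ are the proper transforms of the lines on
$X$ through $P$. Their images are the points of the scheme
$$
\Sigma=\big\{x=q_2=q_3=q_4=0\big\}\subset\PP^3.
$$

Since $A$ is nef, we have
$$
0\leqslant A\cdot\bar T\cdot\bar M=4n-\mult_P(T)\mult_P(M)\leqslant0.
$$
Hence $\mult_P(T)=2$, $\mult_P(M)=2n$, and $\psi$ contracts every component of
$\bar T\cap\bar M$. In particular, $\bar q_2\ne0$ and $T$ is not a cone with
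vertex $P$. All lines on $X$ through $P$ lie in $T$, so there are finitely many
of them, say $L_1,\ldots,L_r$. We obtain
\begin{equation}
\label{eq:TM}
T\cdot M=\sum_{i=1}^re_iL_i,\qquad\sum_{i=1}^re_i=4n.
\end{equation}

Let $O_i\in\Sigma$ be the point corresponding to $L_i$, and let $\ell_i$ be the
length of $\Sigma$ at $O_i$. Let $D_i$ be a general hyperplane section containing
$L_i$, and let $m_i$ be the coefficient of $L_i$ in the cycle $D_i\cdot M$.

\begin{lemma}[{cf.\ \cite[Lemma~3.3]{CK}}]
\label{lemma:half}
We have $m_i\leqslant n/2$.
\end{lemma}

\begin{proof}
The hyperplanes containing $L_i$ form a plane, and those tangent to $X$ at a
point of $L_i$ form at most a curve in it. Together with the Bertini theorem,
this shows that $D_i$ is a smooth quartic surface. So $L_i^2=-2$ on $D_i$.

Write $M|_{D_i}=m_iL_i+\Delta$ and $T|_{D_i}=L_i+\Omega$. Then
$\mult_P(\Delta)\geqslant2n-m_i$ and $\mult_P(\Omega)\geqslant1$. By
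\eqref{eq:TM}, the effective divisors $\Delta$ and $\Omega$ have no common
component, because $\Delta$ does not contain $L_i$ and $D_i$ contains no other
$L_j$. Hence
\[
2n-m_i\leqslant\Delta\cdot\Omega=(nH-m_iL_i)\cdot(H-L_i)=3n-3m_i.\qedhere
\]
\end{proof}

Let $N\to\bar M$ be a resolution of singularities, and let $A_N$ be the pullback
of $A$ to $N$. Then $A_N^2=4n-\mult_P(M)=2n>0$.

\begin{lemma}
\label{lemma:Hodge}
Let $R$ be a form of degree $d$ whose restriction to $X$ vanishes at $P$ to order
at least $d+j$, where $0\leqslant j\leqslant d$. Then $R/x^j$ defines a regular
section of $\mathcal{O}_N((d-j)A_N)$.
\end{lemma}

\begin{proof}
The form $x$ defines a section of $\pi^*H-2E$ with divisor $\bar T$, and $R$
defines a section of
$$
d\,\pi^*H-(d+j)E\sim(d-j)A+j\bar T.
$$
So $R/x^j$ gives a rational section of $(d-j)A_N$ whose poles lie over
$\bar T\cap\bar M$. We may assume that this section is nonzero. Write its divisor
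as $\Theta_0-\Theta_\infty$, where $\Theta_0$ and $\Theta_\infty$ are effective
and have no common component. Since $\psi$ maps $\bar T\cap\bar M$ to a finite
set, we have $A_N\cdot\Theta_\infty=0$. Then
$$
\Theta_\infty^2=\Theta_0\cdot\Theta_\infty-(d-j)A_N\cdot\Theta_\infty\geqslant0.
$$
By the Hodge index theorem, $\Theta_\infty$ is numerically trivial. Being
effective, it is zero.
\end{proof}

\begin{lemma}
\label{lemma:length}
We have $e_i\leqslant\ell_im_i$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset N$ be an irreducible curve that maps onto $L_i$. We compute the
order of a form along $\Gamma$ using a trivialization of $\mathcal{O}_X(1)$ at the
generic point of $L_i$. Put
$$
R_2=wx+q_2,\qquad R_3=wR_2+q_3.
$$
On $X$ we have $wR_3=-q_4$. So $R_3$ vanishes at $P$ to order at least $4$, and
$R_2$ to order at least $3$. Since $\Gamma$ does not map into $E$,
Lemma~\ref{lemma:Hodge} with $j=1$ shows that $\ord_\Gamma(R_2)$ and
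$\ord_\Gamma(R_3)$ are at least $\ord_\Gamma(x)$. The same then holds for the
orders of
$$
q_2=R_2-wx,\qquad q_3=R_3-wR_2,\qquad q_4=-wR_3.
$$

Let $h$ be the linear form that defines $D_i$. It involves only $x,y,z,t$ and
vanishes at $O_i$. The local ring of $\Sigma$ at $O_i$ has length $\ell_i$, so
near $O_i$ the power $h^{\ell_i}$ lies in the ideal generated by
$x,q_2,q_3,q_4$. The morphism $N\to\PP^3$ maps $\Gamma$ to $O_i$, and pulling
back gives
$$
\ell_i\ord_\Gamma(h)\geqslant\ord_\Gamma(x).
$$
Multiply this by the degree of $\Gamma\to L_i$ and sum over all such $\Gamma$. By
the projection formula, the result is $\ell_im_i\geqslant e_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:points}]
We have seen that $\bar q_2\ne0$. By \eqref{eq:TM} and Lemmas~\ref{lemma:half}
and~\ref{lemma:length},
$$
4n=\sum_{i=1}^re_i\leqslant\frac n2\sum_{i=1}^r\ell_i.
$$
Thus $\Sigma$ has length at least $8$.

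In the plane $x=0$, the finite scheme $\Sigma$ is defined by
$\bar q_2,\bar q_3,\bar q_4$. These forms have no common factor, so
$g=\bar q_4+l\bar q_3$ is coprime to $\bar q_2$ for a general linear form
$l(y,z,t)$. The complete intersection $\bar q_2=g=0$ has length $8$ and contains
$\Sigma$, so it equals $\Sigma$. By Max Noether's $AF+BG$ theorem, $\bar q_3$ lies
in the homogeneous ideal $(\bar q_2,g)$. As $g$ has degree $4$, the form
$\bar q_2$ divides $\bar q_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Write $\bar q_3=\bar q_2p_1$ with $p_1(y,z,t)$ linear, and substitute $w-p_1/2$
for $w$. This change of coordinates does not depend on $M$, and it preserves $P$,
$x$ and $\bar q_2$. It makes the coefficient of $w$ in $F$ divisible by $x$, so
$X$ is now given by \eqref{eq:special}. On $X$ we have
$$
w^2\big(wx+q_2\big)=-wxp_2-q_4,
$$
and $x$ vanishes at $P$ to order $2$. Hence $wx+q_2$ vanishes at $P$ to order at
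least $4$. By Lemma~\ref{lemma:Hodge} with $d=j=2$, the function $(wx+q_2)/x^2$ is
regular on $N$, and therefore constant. So $M$ is a component of a member of the
pencil cut out by \eqref{eq:pencil}. Since $M\sim nH$ with $n\geqslant2$, we get
$n=2$, and $M$ is this member. As $M$ is general in $\M$, the two pencils
coincide.
\end{proof}

\end{document}
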